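\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\rnp}{\mathbb R^n_+}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\comega}{\overline\Omega}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{OP}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of maximal $L_p$-regularity for fractional heat equations
with $x$-dependent symbols and Dirichlet conditions}
\author{Claude}
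\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a strongly elliptic, even pseudodifferential operator of order
$2a\in(0,2)$ with a $C^\tau$-symbol, $\tau>2a$, and let $\Omega$ be a bounded
$C^{1+\tau}$-domain. We give a short proof of the theorem of Abels and Grubb that
the Dirichlet realization of $P$ is $\mathcal R$-sectorial in $L_q(\Omega)$,
$1<q<\infty$, and so has maximal $L_p$-regularity. Conjugation by one polynomial
weight turns G\aa rding's inequality and the known stationary regularity into a
pointwise bound for a power of the resolvent. The Hardy--Littlewood maximal
theorem then gives the $\mathcal R$-bound. The resolvent is never localized, and no
constant-coefficient model problem is needed. The earlier assumption that the
principal symbol be real at the boundary is not used.
\end{abstract}

\noindent{\bf Key words:} Fractional-order operator; Dirichlet problem; maximal
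regularity; $\mathcal R$-boundedness; weighted estimate; maximal function.\\
{\bf MSC (2020):} Primary: 35S15, 35R11. Secondary: 35S16, 42B25, 47G30.

\section{Introduction}

Let $\Omega\subset\rn$ be open and bounded, and let $P$ be a strongly elliptic,
even pseudodifferential operator of order $2a$, $0<a<1$. Our subject is the problem
\begin{equation}\label{eq:heat}
\begin{aligned}
\partial_tu+Pu&=f &&\text{on }\Omega\times I,\quad I=(0,T),\\
u&=0 &&\text{on }(\rn\setminus\Omega)\times I,\\
u|_{t=0}&=0.
\end{aligned}
\end{equation}
The basic example is $P=(-\Delta)^a$. In general the symbol $p(x,\xi)$ is complex
and has limited smoothness in $x$. The $L_q$-Dirichlet realization $P_D$ acts as
$u\mapsto(Pu)|_\Omega$. By \cite{G15,AG23} its domain is the $a$-transmission space
$D_q=H_q^{a(2a)}(\comega)$, which does not depend on $P$.

Abels and Grubb \cite{AG25} established $\mathcal R$-bounds for the resolvent of
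$P_D$ on a set
\[
V_{\delta,K}=\{\lambda\in\C\mid |\lambda|\ge K,\
\tfrac\pi2-\delta\le\arg\lambda\le\tfrac{3\pi}2+\delta\},
\]
and deduced maximal regularity for \eqref{eq:heat}. They start from
constant-coefficient operators, treated by a parameter-dependent calculus on $\rn$
and by Lamberton's theorem \cite{L87} on bounded domains. They then freeze
coefficients, flatten and rescale the boundary, introduce auxiliary domains, and
patch the local resolvents together. We give a proof that needs none of these steps.

The results are as follows.

\begin{thm}\label{thm:main}
Let $0<a<1$, $\tau>2a$ and $1<q<\infty$, and let $\Omega$ be a bounded
$C^{1+\tau}$-domain. Let $P=\Op(p)$, where $p\in C^\tau S^{2a}(\rn\times\rn)$ is
strongly elliptic and even, with principal symbol $p_0$. Put
\[
\delta_0=\tfrac\pi2-\sup\{|\arg p_0(x,\xi)|\mid x\in\rn,\ |\xi|\ge1\}>0 .
\]
For every $\delta\in(0,\delta_0)$ there is a $K>0$ such that $V_{\delta,K}$ lies in
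the resolvent set of $P_D$ and
$\{\lambda(P_D-\lambda)^{-1}\mid\lambda\in V_{\delta,K}\}$ is $\mathcal R$-bounded
in $\mathcal L(L_q(\Omega))$.
\end{thm}

\begin{thm}\label{thm:heat}
Under the same assumptions, let $1<p<\infty$ and $0<T<\infty$. For every
$f\in L_p(I;L_q(\Omega))$, problem \eqref{eq:heat} has a unique solution
\[
u\in L_p(I;D_q)\cap H^1_p(I;L_q(\Omega))\subset C^0(\ol I;L_q(\Omega)).
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{AG25}. There it is assumed
in addition that $p_0(x,\xi)$ is real for $x\in\partial\Omega$, and the conclusion
of Theorem~\ref{thm:main} is obtained for some $\delta>0$.

Here is the idea. Up to a harmless perturbation, $P_D$ is the realization $A$ of a
singular integral operator with kernel $O(|y|^{-n-2a})$. Put
$T_\lambda=-\lambda(A-\lambda)^{-1}$, take $h$ proportional to
$|\lambda|^{-1/(2a)}$, and consider the weight
$w(x)=\ang{(x-x_0)/h}^{-n/2-a}$. Since $w^2$ decays at the same rate as the kernel,
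the commutator of $A$ with $w$ is easy to control. G\aa rding's inequality then
bounds $wT_\lambda f$ by $wf$ in $L_2$. By stationary regularity and Sobolev's
inequality, each further factor $T_\lambda$ improves the integrability by a fixed
amount. After $N$ steps we reach $L_\infty$ and can evaluate at $x_0$. This leads to
\begin{equation}\label{eq:FS}
\int_\Omega|T_\lambda f|^2g\,dx\le C\int_\Omega|f|^2\,Mg\,dx\qquad(g\ge0),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. The $\mathcal R$-bound for
$q\ge2$ is immediate from \eqref{eq:FS}, and $q<2$ follows by duality.

The only result on fractional boundary problems that we quote is the description of
the domain of $P_D$ from \cite{AG23} (Theorem~\ref{thm:domain} below). It involves
no spectral parameter, and it is also the starting point of \cite{AG25}. No result
of \cite{AG25} is used.

\medskip

Before \cite{AG25}, maximal $L_q$-regularity for \eqref{eq:heat} was obtained by
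Grubb \cite{G18,G23} for symmetric, translation-invariant operators with the Markov
property. Estimates with weights given by the distance to the boundary are due to
Choi, Kim and Ryu \cite{CKR} and Dong and Ryu \cite{DR}. For $x$-dependent kernels
on $\rn$, see Dong, Jung and Kim \cite{DJK23,DJK26}, where commutators are split
into near and far parts much as in Section~\ref{sec:aux}. Among works on nonlocal
operators, the closest in method is Tolksdorf's \cite{To}. He extrapolates from
$L_2$ by a nonlocal reverse H\"older inequality, for complex measurable kernels on
$\rn$, and obtains maximal regularity when $|\frac1q-\frac12|<\frac an+\eps$.

The general scheme of our proof comes from the theory of differential operators.
Conjugation by a weight is Davies' method \cite{D89}. For kernel bounds obtained
through powers of the resolvent, see Auscher, McIntosh and Tchamitchian \cite{AMT}.
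That kernel bounds or off-diagonal bounds imply maximal regularity is known from
Hieber and Pr\"uss \cite{HP} and Blunck and Kunstmann \cite{BK}; see also
\cite{KW}. The passage from \eqref{eq:FS} to a square function estimate is the
duality argument of Fefferman and Stein \cite{FS}. Our contribution is to make this
scheme work for $P_D$ and all $q$, by means of the inequality \eqref{eq:interp} and
the weight $w$.

\medskip

\noindent{\it Plan of the paper:} Section~2 fixes notation and lists standard
facts. Section~3 contains the stationary estimates for the Dirichlet realization,
and Section~4 the perturbation, commutator and adjoint lemmas.
Theorem~\ref{thm:main} is proved in Section~5 and Theorem~\ref{thm:heat} in
Section~6.

\section{Prerequisites}

\subsection{Function spaces}

We write $\ang x=(1+|x|^2)^{1/2}$, $\ang{f,g}=\int f\bar g\,dx$, and $\|\cdot\|_q$
for the $L_q$-norm. The conjugate exponent of $q$ is $q'$. Restriction to $\Omega$
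or $\rnp$ is denoted by $r^+$, and extension by zero by $e^+$. Functions on
$\Omega$ are tacitly extended by zero.

For $1<q<\infty$, $H^s_q=H^s_q(\rn)$ is the Bessel-potential space. Further,
$\ol H^s_q(\Omega)=r^+H^s_q$ with the quotient norm, and $\dot H^s_q(\comega)$
consists of the elements of $H^s_q$ supported in $\comega$. We use the following
standard facts (see \cite{T78}), for $0<a<1$ and a bounded $C^1$-domain $\Omega$.

The space $C_0^\infty(\Omega)$ is dense in $\dot H^a_q(\comega)$, whose antidual is
$\ol H^{-a}_{q'}(\Omega)$. One has $\dot H^a_r(\comega)\subset\dot H^a_q(\comega)$
for $r\ge q$. Multiplication by bounded Lipschitz functions and bi-Lipschitz changes
of variables are bounded on $H^a_q$. Interpolation gives
\begin{gather}
\|v(\cdot+y)-v\|_q\le C|y|^a\|v\|_{H^a_q},\label{eq:transl}\\
\|v\|_{H^a_q}^2\le C\|v\|_{H^{2a}_q}\|v\|_q,\qquad
\|g\|_{L_q(\rnp)}^2\le C\|g\|_{\ol H^a_q(\rnp)}\|g\|_{\ol H^{-a}_q(\rnp)}.
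\label{eq:stdinterp}
\end{gather}
If $q<r\le\infty$ and $\frac nq-\frac nr<a$, the Gagliardo--Nirenberg inequality
reads
\begin{equation}\label{eq:GN}
\|v\|_r\le C\|v\|_{H^a_q}^\theta\|v\|_q^{1-\theta},\qquad
a\theta=\tfrac nq-\tfrac nr ,
\end{equation}
and $v$ is continuous when $r=\infty$.

The maximal operator $M$ is bounded on $L_s(\rn)$ for $1<s\le\infty$. If $\Phi\ge0$
is radial, decreasing and integrable, and $\Phi_h=h^{-n}\Phi(\cdot/h)$, then
$\Phi_h*g\le\|\Phi\|_1Mg$ for $g\ge0$ and $h>0$; see \cite[Ch.~I and III]{S70}.

\subsection{Pseudodifferential operators and transmission spaces}

A symbol $p$ is in $C^\tau S^m_{1,0}$ if
$\|\partial_\xi^\alpha p(\cdot,\xi)\|_{C^\tau(\rn)}\le C_\alpha\ang\xi^{m-|\alpha|}$
for all $\alpha$. The operator
$\Op(p)u(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi$ is then bounded,
\begin{equation}\label{eq:map}
\Op(p)\colon H^{s+m}_q\to H^s_q\qquad(|s|<\tau),
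\end{equation}
with norm controlled by finitely many of the $C_\alpha$ (see
\cite[Theorem~2.1]{AG23}). The symbol is classical, $p\in C^\tau S^m$, if there are
symbols $p_j$, homogeneous of degree $m-j$ for $|\xi|\ge1$, with
$p-\sum_{j<J}p_j\in C^\tau S^{m-J}_{1,0}$ for all $J$.

The Fourier multiplier $\Xi_+^t=\Op((\ang{\xi'}+i\xi_n)^t)$ maps $H^s_q$
isomorphically onto $H^{s-t}_q$. On the halfspace, the $a$-transmission space is
$\Xi_+^{-a}e^+\ol H^a_q(\rnp)$. On a bounded $C^{1+\tau}$-domain it is defined in
local coordinates \cite[Section~4]{AG23}. Take a finite smooth partition of unity
$\{\varrho_j\}_{j\ge0}$ on $\comega$ with $\varrho_0\in C_0^\infty(\Omega)$. For
$j\ge1$ let $F_j$ flatten the boundary near the support of $\varrho_j$; after a
rigid motion, $F_j(x)=(x',x_n-\zeta_j(x'))$ with $\zeta_j\in C^{1+\tau}(\R^{n-1})$.
The elements $u$ of $D_q=H_q^{a(2a)}(\comega)$ are supported in $\comega$ and satisfy
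\begin{equation}\label{eq:local}
\varrho_0u\in H^{2a}_q,\qquad
(\varrho_ju)\circ F_j^{-1}=\Xi_+^{-a}e^+g_j\ \text{ with }g_j\in\ol H^a_q(\rnp).
\end{equation}
With the norm $\|\varrho_0u\|_{H^{2a}_q}+\sum_j\|g_j\|_{\ol H^a_q(\rnp)}$, $D_q$ is
a Banach space, continuously embedded in $\dot H^a_q(\comega)$.

\section{The Dirichlet realization}

The following is assumed from now on.

\begin{hypo}\label{hyp}
We have $0<a<1$ and $\tau>2a$, and $\Omega$ is a bounded $C^{1+\tau}$-domain. The
symbol $p\in C^\tau S^{2a}$ of $P$ satisfies $\re p_0(x,\xi)\ge c|\xi|^{2a}$ with
$c>0$, and $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$, for all $j$, $x$ and $|\xi|\ge1$.
\end{hypo}

\begin{thm}[{\cite[Theorem~1.1, case $s=0$]{AG23}}]\label{thm:domain}
For $1<q<\infty$, $r^+P$ maps $D_q$ continuously into $L_q(\Omega)$, and
$D_q=\{u\in\dot H^a_q(\comega)\mid r^+Pu\in L_q(\Omega)\}$.
\end{thm}

We first replace $P$ by a singular integral operator. Let
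$\tilde p(x,\xi)=|\xi|^{2a}p_0(x,\xi/|\xi|)$ and $L=\Op(\tilde p)$.

\begin{lem}\label{lem:kernel}
$1^\circ$ $B=r^+(P-L)$ is bounded from $\dot H^a_q(\comega)$ to $L_q(\Omega)$ for
$1<q<\infty$.

$2^\circ$ There is a kernel $k$ with $k(x,-y)=k(x,y)$ and
$\|k(\cdot,y)\|_{C^\tau}\le C|y|^{-n-2a}$ such that
\begin{equation}\label{eq:L}
Lu(x)=\PV\int_{\rn}\bigl(u(x+y)-u(x)\bigr)k(x,y)\,dy,\qquad u\in C_0^\infty(\rn).
\end{equation}
\end{lem}

\begin{proof}
$1^\circ$ The symbol $p-p_0$ has order $2a-1<a$, so \eqref{eq:map} applies to it.
The symbol $p_0-\tilde p$ is bounded and supported in $|\xi|\le1$, so its operator
maps $L_1$ into $L_\infty$.

$2^\circ$ Fix $x$. The distribution $\mathcal F^{-1}\tilde p(x,\cdot)$ is even and
homogeneous of degree $-n-2a$. Away from $0$ it is a smooth function $k(x,\cdot)$
\cite[Section~7.1]{H83}. The distribution
\[
\varphi\mapsto\tfrac12\int\bigl(\varphi(y)+\varphi(-y)-2\varphi(0)\bigr)k(x,y)\,dy
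\]
has the same parity and degree, and the same restriction to $\rn\setminus\{0\}$.
The difference of the two is therefore a combination of derivatives of the Dirac
measure whose order is even and equal to $2a$. Since $0<2a<2$, it vanishes. This
proves \eqref{eq:L}. Finally, let $\chi\in C_0^\infty(\rn)$ equal $1$ on the unit
ball. For $|y|=1$,
\[
k(x,y)=(2\pi)^{-n}\int e^{iy\cdot\xi}
\bigl(\chi\tilde p+(-\Delta_\xi)^{n+1}((1-\chi)p_0)\bigr)(x,\xi)\,d\xi .
\]
The $C^\tau$-norm of the integrand is integrable in $\xi$. The bound for $k$ follows
by homogeneity.
\end{proof}

By $1^\circ$ and \eqref{eq:map}, $r^+L$ is bounded from $\dot H^a_q(\comega)$ to
$\ol H^{-a}_q(\Omega)$, and Theorem~\ref{thm:domain} holds with $L$ in place of $P$.
We write $A$ for $r^+L$ with domain $D_q$, so that
\[
P_D=A+B .
\]
The next lemma says that $H^a_q$ lies halfway between $L_q$ and $D_q$. This is what
will produce the correct powers of $|\lambda|$, although $D_q$ need not be
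contained in $H^{2a}_q$.

\begin{lem}\label{lem:interp}
Let $1<q<\infty$. Then $A$ is closed in $L_q(\Omega)$, and
\begin{equation}\label{eq:interp}
\|u\|_{H^a_q}^2\le C\bigl(\|Au\|_q+\|u\|_q\bigr)\|u\|_q,\qquad u\in D_q .
\end{equation}
Moreover, $D_q\subset\dot H^a_r(\comega)$ if $q<r<\infty$ and $\frac nq-\frac nr<a$.
\end{lem}

\begin{proof}
Consider a boundary piece $v=\Xi_+^{-a}e^+g$ from \eqref{eq:local}. We have
\[
\|v\|_{H^a_q}\le C\|g\|_{L_q(\rnp)},\qquad
\|g\|_{\ol H^{-a}_q(\rnp)}\le\|e^+g\|_{H^{-a}_q}\le C\|v\|_q .
\]
So the second inequality in \eqref{eq:stdinterp} gives
$\|v\|_{H^a_q}^2\le C\|g\|_{\ol H^a_q(\rnp)}\|v\|_q$. The first inequality in
\eqref{eq:stdinterp} takes care of $\varrho_0u$. Summing the pieces, we get
$\|u\|_{H^a_q}^2\le C\|u\|_{D_q}\|u\|_q$.

By Theorem~\ref{thm:domain}, $D_q$ is also complete in the norm
$\|Au\|_q+\|u\|_{H^a_q}$. By the open mapping theorem this norm is equivalent to
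$\|u\|_{D_q}$. Young's inequality now yields \eqref{eq:interp}. It follows that the
graph norm of $A$ is equivalent to $\|u\|_{D_q}$, so $A$ is closed.

The last claim follows from \eqref{eq:local}, because
$\ol H^a_q(\rnp)\subset L_r(\rnp)$ and $H^{2a}_q\subset H^a_r$.
\end{proof}

Fix $\delta\in(0,\delta_0)$ for the rest of the paper. The solvability statement
in the next lemma is known from \cite{G23}; we include its short proof.

\begin{lem}\label{lem:L2}
There are $K_0,C>0$ such that for $\lambda\in V_{\delta,K_0}$,
\begin{equation}\label{eq:coercive}
\|v\|_{H^a_2}^2+|\lambda|\,\|v\|_2^2\le C\|(A-\lambda)v\|_2\|v\|_2,\qquad v\in D_2,
\end{equation}
and $A-\lambda\colon D_q\to L_q(\Omega)$ is bijective for all $2\le q<\infty$.
\end{lem}

\begin{proof}
Let $\delta<\delta'<\delta_0$ and $\omega=e^{\pm i\delta'}$. Then $\omega P$ is
strongly elliptic, and G\aa rding's inequality holds:
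\[
\re\omega\ang{Pv,v}\ge c\|v\|_{H^a_2}^2-C\|v\|_2^2 .
\]
(To reduce it to the smooth case, mollify $p$ in $x$. This preserves the
ellipticity constant, and by \eqref{eq:map} it changes $P$ arbitrarily little in
$\mathcal L(H^a_2,H^{-a}_2)$.) By Lemma~\ref{lem:kernel}~$1^\circ$, the same
inequality holds for $r^+L$ on $\dot H^a_2(\comega)$, with other constants.

For each $\lambda\in V_{\delta,K_0}$, one of the two values of $\omega$ satisfies
$\re(\omega\lambda)\le-c'|\lambda|$, where $c'>0$ depends only on $\delta$ and
$\delta'$. So if $K_0$ is large,
\[
\re\omega\ang{(r^+L-\lambda)v,v}\ge c''\bigl(\|v\|_{H^a_2}^2+|\lambda|\,\|v\|_2^2\bigr),
\qquad v\in\dot H^a_2(\comega),
\]
with $c''>0$. This gives \eqref{eq:coercive}. The Lax--Milgram lemma and
Theorem~\ref{thm:domain} give the bijectivity for $q=2$.

Now let $f\in L_q(\Omega)$, $q>2$, and let $u\in D_2$ solve $(A-\lambda)u=f$.
Suppose that $u\in D_s$, and let $s<r\le q$ with $\frac ns-\frac nr<a$. Then
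$u\in\dot H^a_r(\comega)$ by Lemma~\ref{lem:interp}, and $Au=f+\lambda u\in L_r$.
Hence $u\in D_r$. Finitely many such steps give $u\in D_q$. Injectivity holds
because $D_q\subset D_2$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{$\mathcal R$-bounds}

A family $\mathcal T\subset\mathcal L(L_q(\Omega))$ is $\mathcal R$-bounded if
\[
\mathbb E\Bigl\|\sum_j\epsilon_jT_jf_j\Bigr\|_q\le
C\,\mathbb E\Bigl\|\sum_j\epsilon_jf_j\Bigr\|_q
\]
for all finite choices of $T_j\in\mathcal T$ and $f_j\in L_q(\Omega)$, where the
$\epsilon_j$ are independent random signs. The least $C$ is the $\mathcal R$-bound.
We use these standard facts \cite[Section~3]{DHP}, \cite[Section~2]{KW}.
$\mathcal R$-bounds are subadditive and submultiplicative. Multiplying the operators
by scalars of modulus at most $m$ multiplies the bound by at most $2m$.
$\mathcal R$-boundedness is equivalent to the square function estimate
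\begin{equation}\label{eq:square}
\Bigl\|\Bigl(\sum_j|T_jf_j|^2\Bigr)^{1/2}\Bigr\|_q\le
C\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_q ,
\end{equation}
and hence, for $1<q<\infty$, it passes to the adjoint family in $L_{q'}(\Omega)$.

We call an operator $G$ \emph{$\mathcal R$-sectorial} if, for our fixed $\delta$ and
some $K>0$, the operators $\lambda(G-\lambda)^{-1}$, $\lambda\in V_{\delta,K}$, exist
and form an $\mathcal R$-bounded family. The next lemma is the usual perturbation
argument, cf.\ \cite[Section~4]{DHP}.

\begin{lem}\label{lem:pert}
If $A$ is $\mathcal R$-sectorial in $L_q(\Omega)$ and
$E\colon\dot H^a_q(\comega)\to L_q(\Omega)$ is bounded, then $A+E$, with domain
$D_q$, is $\mathcal R$-sectorial.
\end{lem}

\begin{proof}
Let $C_1$ be the $\mathcal R$-bound of $\lambda(A-\lambda)^{-1}$ on $V_{\delta,K}$.
By \eqref{eq:interp}, $\|Eu\|_q\le\eps\|Au\|_q+C_\eps\|u\|_q$ for every $\eps>0$.
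Apply this to $u=\sum_j\epsilon_j(A-\lambda_j)^{-1}f_j$ and average over the signs.
This shows that $E(A-\lambda)^{-1}$ has $\mathcal R$-bound at most
$\eps(1+C_1)+2C_\eps C_1/K'$ on $V_{\delta,K'}$, for $K'\ge K$. Choose $\eps$ and then
$K'$ to make this at most $\frac12$. The claim follows from the Neumann series
\[
\lambda(A+E-\lambda)^{-1}=\lambda(A-\lambda)^{-1}
\sum_{m\ge0}\bigl(-E(A-\lambda)^{-1}\bigr)^m.\qedhere
\]
\end{proof}

\subsection{Commutators and adjoints}

For a length $0<h\le1$ we use the rescaled norms
\[
[v]_q=h^{-n/q}\|v\|_q\quad(1<q\le\infty),\qquad
[v]_{a,q}=h^{-n/q}\bigl(h^a\|v\|_{H^a_q}+\|v\|_q\bigr)\quad(1<q<\infty).
\]
All constants below are independent of $h$. Put $\sigma=\min\{\tau,2\}$ and note that
$\sigma>2a$. One elementary estimate will handle both the commutator and the adjoint.

\begin{lem}\label{lem:near}
Suppose that for $x\in\rn$ and $0<|y|\le h$,
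\[
|c(x,y)|\le C_0(|y|/h)^{\sigma/2}|y|^{-n-2a},\qquad
|c(x,y)+c(x,-y)|\le C_0(|y|/h)^{\sigma}|y|^{-n-2a}.
\]
Then $Jv(x)=\PV\int_{|y|\le h}c(x,y)v(x+y)\,dy$ satisfies
$h^{2a}[Jv]_q\le CC_0[v]_{a,q}$ for $v\in C_0^\infty(\rn)$ and $1<q<\infty$.
\end{lem}

\begin{proof}
Write
\[
Jv(x)=\int_{|y|\le h}c(x,y)\bigl(v(x+y)-v(x)\bigr)dy
+\tfrac12v(x)\int_{|y|\le h}\bigl(c(x,y)+c(x,-y)\bigr)dy .
\]
By Minkowski's inequality and \eqref{eq:transl}, the first term has $L_q$-norm at
most $CC_0h^{-a}\|v\|_{H^a_q}$, because $\sigma/2>a$. The second has $L_q$-norm at
most $CC_0h^{-2a}\|v\|_q$, because $\sigma>2a$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $w(x)=\ang{(x-x_0)/h}^{-n/2-a}$ and $2\le q<\infty$. If $u\in D_q$, then $v=wu$
belongs to $D_q$, and
\begin{equation}\label{eq:comm}
h^{2a}[Av-wAu]_q\le C\bigl([v]_{a,q}+[v]_2\bigr),
\end{equation}
with $C$ independent of $h$ and $x_0$.
\end{lem}

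\begin{proof}
We may take $x_0=0$. First let $u\in C_0^\infty(\Omega)$. By \eqref{eq:L},
\[
(Lv-wLu)(x)=\PV\int c(x,y)v(x+y)\,dy,\qquad
c(x,y)=\Bigl(1-\frac{w(x)}{w(x+y)}\Bigr)k(x,y).
\]
For $|y|\le h$ and $|\alpha|\le2$ we have
$|\partial^\alpha(1/w)(x+y)|\le Ch^{-|\alpha|}/w(x)$. Since $k$ is even in $y$,
Taylor's formula gives the two bounds of Lemma~\ref{lem:near}, with the exponents
$1$ and $2$ in place of $\sigma/2$ and $\sigma$. So that lemma applies to the part
$|y|\le h$ of the integral.

Let $|y|>h$ and $z=x+y$. If $|z|\le2|x|$, then $w(x)\le Cw(z)$. Otherwise
$|z|<2|y|$, so $\ang{z/h}\le3|y|/h$ and $|y|^{-n-2a}\le Ch^{-n-2a}w(z)^2$. In both
cases
\[
|c(x,y)|\le C|y|^{-n-2a}+Ch^{-n-2a}w(x)w(x+y).
\]
By Minkowski's inequality and the Cauchy--Schwarz inequality, the part $|y|>h$
contributes at most $C[v]_q+C[w]_q[w]_2[v]_2$ to the left side of \eqref{eq:comm}.
Here $[w]_q$ and $[w]_2$ are finite and independent of $h$, since $q\ge2$.

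By density, $r^+(Lv-wLu)$ belongs to $L_q(\Omega)$ and obeys this estimate for every
$u\in\dot H^a_q(\comega)$. If $u\in D_q$, it follows that $r^+Lv\in L_q(\Omega)$,
that is, $v\in D_q$.
\end{proof}

The symbol $\bar p$ satisfies Hypothesis~\ref{hyp} with the same $\delta_0$, and its
kernel is $\bar k$. Denote the corresponding operators by $\bar L$ and $\bar A$. The
domain of $\bar A$ in $L_q(\Omega)$ is again $D_q$.

\begin{lem}\label{lem:adj}
For $1<q<\infty$ there is a bounded operator
$B'\colon\dot H^a_{q'}(\comega)\to L_{q'}(\Omega)$ such that
$\ang{Au,v}=\ang{u,(\bar A+B')v}$ for all $u\in D_q$ and $v\in D_{q'}$.
\end{lem}

\begin{proof}
Let $u,v\in C_0^\infty(\Omega)$. Truncate \eqref{eq:L} to $|y|>\eps$, apply Fubini's
theorem and let $\eps\to0$. This gives $\ang{Lu,v}=\ang{u,\bar Lv+B'v}$, where
\[
B'v(x)=\PV\int c(x,y)v(x+y)\,dy,\qquad c(x,y)=\bar k(x+y,y)-\bar k(x,y).
\]
As $k$ is even in $y$,
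\[
c(x,y)+c(x,-y)=\bar k(x+y,y)+\bar k(x-y,y)-2\bar k(x,y).
\]
The $C^\tau$-bound for $k$ therefore gives the hypotheses of Lemma~\ref{lem:near}
with $h=1$; note that $\sigma/2\le\min\{\tau,1\}$. For $|y|>1$ we have
$|c(x,y)|\le C|y|^{-n-2a}$, which is integrable. So $B'$ is bounded as claimed. The
identity extends by continuity to $\dot H^a_q(\comega)\times\dot H^a_{q'}(\comega)$.
\end{proof}

\section{Resolvent $\mathcal R$-bounds for the Dirichlet problem}

For $\lambda\in V_{\delta,K_0}$ put $T_\lambda=-\lambda(A-\lambda)^{-1}$. Fix an
integer $N\ge2$ with $N>n/(2a)$, and let $\Phi(x)=\ang x^{-n-2a}$. The main step is
a pointwise estimate.

\begin{prop}\label{prop:point}
There are $\kappa\ge1$, $K\ge\max\{K_0,\kappa\}$ and $C$ such that for
$\lambda\in V_{\delta,K}$ and $f\in L_\infty(\Omega)$,
\begin{equation}\label{eq:point}
|T_\lambda^Nf|^2\le C\,\Phi_h*|f|^2\quad\text{on }\Omega,\qquad
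\text{where }h^{2a}|\lambda|=\kappa .
\end{equation}
\end{prop}

\begin{proof}
The number $\kappa\ge1$ will be fixed in Step 1. We take $K=\max\{K_0,\kappa\}$, so
that $h\le1$. Let $x_0\in\Omega$ and let $w$ be as in Lemma~\ref{lem:comm}. Put
$u_j=T_\lambda^jf$ for $j\ge0$. By Lemma~\ref{lem:L2}, $u_j\in D_q$ for all $j\ge1$
and $2\le q<\infty$. In particular, these $u_j$ are continuous. They satisfy
\begin{equation}\label{eq:rec}
Au_j=\lambda(u_j-u_{j-1}).
\end{equation}
No constant below depends on $\lambda$, $x_0$ or $f$.

\medskip
\noindent\emph{Step 1 (The weighted $L_2$-estimate).} Let $j\ge1$ and $v=wu_j$. Then
\[
(A-\lambda)v=-\lambda wu_{j-1}+(Av-wAu_j).
\]
Multiply \eqref{eq:coercive} by $h^{2a-n}$ and use \eqref{eq:comm} with $q=2$. With a
constant $C_1$ that is independent of $\kappa$, we obtain
\begin{align*}
[v]_{a,2}^2+\kappa[v]_2^2
&\le C_1\bigl(\kappa[wu_{j-1}]_2+[v]_{a,2}\bigr)[v]_2\\
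&\le C_1\kappa[wu_{j-1}]_2[v]_2+[v]_{a,2}^2+\tfrac14C_1^2[v]_2^2 .
\end{align*}
Fix $\kappa=\max\{1,C_1^2/2\}$. Then $[wu_j]_2\le2C_1[wu_{j-1}]_2$, and hence
\begin{equation}\label{eq:start}
[wu_j]_2\le(2C_1)^j[wf]_2,\qquad j\ge0 .
\end{equation}

\noindent\emph{Step 2 (Gain of integrability).} Let $2\le q<r\le\infty$ with
$\frac nq-\frac nr<a$, and again let $j\ge1$ and $v=wu_j$. Multiply
\eqref{eq:interp} by $h^{2a-2n/q}$ and use $h\le1$, then \eqref{eq:comm}:
\[
[v]_{a,q}^2\le C\bigl(h^{2a}[Av]_q+[v]_q\bigr)[v]_q
\le C\bigl(h^{2a}[wAu_j]_q+[v]_{a,q}+[v]_2\bigr)[v]_q .
\]
By Young's inequality, $[v]_{a,q}\le C(h^{2a}[wAu_j]_q+[v]_q+[v]_2)$. Also
$[v]_r\le C[v]_{a,q}$ by \eqref{eq:GN}. With \eqref{eq:rec} and
$h^{2a}|\lambda|=\kappa$, this gives
\begin{equation}\label{eq:gain}
[wu_j]_r\le C\bigl([wu_{j-1}]_q+[wu_j]_q+[wu_j]_2\bigr).
\end{equation}

\noindent\emph{Step 3 (Iteration).} Define $q_i$ by
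$\frac1{q_i}=\frac12(1-\frac iN)$ for $0\le i\le N$. Then $q_0=2$, $q_N=\infty$ and
$\frac n{q_i}-\frac n{q_{i+1}}=\frac n{2N}<a$. By induction on $i$,
\eqref{eq:start} and \eqref{eq:gain} give
\[
[wu_j]_{q_i}\le C[wf]_2\qquad\text{for }0\le i\le j\le N .
\]
Take $i=j=N$. Since $w(x_0)=1$ and $h^{-n}w(x)^2=\Phi_h(x_0-x)$,
\[
|u_N(x_0)|^2\le[wu_N]_\infty^2\le C[wf]_2^2=C(\Phi_h*|f|^2)(x_0).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:FS}
Inequality \eqref{eq:FS} holds for all $\lambda\in V_{\delta,K}$, $f\in L_2(\Omega)$
and $0\le g\in L_\infty(\Omega)$, with $C$ independent of $\lambda$, $f$ and $g$.
\end{prop}

\begin{proof}
For bounded $f$, \eqref{eq:point} and Fubini's theorem give
\begin{equation}\label{eq:FSN}
\int_\Omega|T_\lambda^Nf|^2g\,dx\le C\int_\Omega|f|^2\,\Phi_h*g\,dx
\le C\int_\Omega|f|^2\,Mg\,dx .
\end{equation}
The outer inequality extends by density to $f\in L_2(\Omega)$.

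It remains to remove the power $N$. For $0<s\le1$ we have
$\lambda/s\in V_{\delta,K}$ and $T_{\lambda/s}=(1-sA/\lambda)^{-1}$. In
$\mathcal L(L_2(\Omega))$,
\[
\frac d{ds}\Bigl((1-s)^{N-1}T_\lambda T_{\lambda/s}^{N-1}\Bigr)
=-(N-1)(1-s)^{N-2}\,T_{\lambda/s}^N .
\]
The operators $T_{\lambda/s}$ are uniformly bounded by \eqref{eq:coercive}. As
$s\to0$ they converge to the identity on the dense subspace $D_2$, hence strongly.
Therefore
\[
T_\lambda f=\int_0^1(N-1)(1-s)^{N-2}\,T_{\lambda/s}^Nf\,ds .
\]
This is an average with respect to a probability measure. So \eqref{eq:FS} follows
from \eqref{eq:FSN} by Minkowski's inequality in $L_2(g\,dx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P_D=A+B$, Lemmas~\ref{lem:kernel} and \ref{lem:pert} reduce the task to
showing that $A$ is $\mathcal R$-sectorial in $L_q(\Omega)$.

\medskip
\noindent\emph{The case $q\ge2$.} The inverse of $A-\lambda$ exists for
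$\lambda\in V_{\delta,K}$ by Lemma~\ref{lem:L2}. Take finitely many
$\lambda_j\in V_{\delta,K}$ and $f_j\in L_q(\Omega)$, and put
$s=(q/2)'\in(1,\infty]$. For $0\le g\in L_\infty(\Omega)$ with $\|g\|_s\le1$,
Proposition~\ref{prop:FS} and the maximal theorem give
\[
\int_\Omega\sum_j|T_{\lambda_j}f_j|^2g\,dx\le C\int_\Omega\sum_j|f_j|^2\,Mg\,dx
\le C\Bigl\|\sum_j|f_j|^2\Bigr\|_{q/2}.
\]
Taking the supremum over $g$, we get \eqref{eq:square}.

\medskip
\noindent\emph{The case $1<q<2$.} Apply the first case and Lemma~\ref{lem:pert} to
the symbol $\bar p$. This shows that $A'=\bar A+B'$ is $\mathcal R$-sectorial in
$L_{q'}(\Omega)$, say on $V_{\delta,K'}$ with $K'\ge K_0$. For
$\lambda\in V_{\delta,K'}$ let $G_\lambda\in\mathcal L(L_q(\Omega))$ be the adjoint
of $(A'-\bar\lambda)^{-1}$. The family $\{\lambda G_\lambda\}$ is
$\mathcal R$-bounded, and Lemma~\ref{lem:adj} gives $G_\lambda(A-\lambda)u=u$ for
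$u\in D_q$. So the closed operator $A-\lambda$ is injective and has closed range in
$L_q(\Omega)$. Since $D_2\subset D_q$, this range contains the dense subspace
$L_2(\Omega)$, by Lemma~\ref{lem:L2}. Hence $A-\lambda$ is bijective, with inverse
$G_\lambda$.
\end{proof}

\begin{rem}
No sign condition on $k$ has been used. This matters even for real symbols. The
constant-coefficient case in \cite[Proposition~5.2]{AG25} is based on the Markov
property, which requires $k\le0$ in our sign convention. For $n\ge2$ this is not a
consequence of $\tilde p>0$. Indeed, if $k\le0$, then
$\tilde p(\xi)=\frac12\int|e^{iy\cdot\xi}-1|^2|k(y)|\,dy$, so $\tilde p^{1/2}$ is
subadditive. This fails for any smooth, even, positive homogeneous symbol taking the
values $1,1,5$ at $e_1$, $e_2$, $e_1+e_2$. The proof above covers such symbols as well.
\end{rem}

\section{Results for linear evolution equations}

We use Weis' theorem \cite[Theorem~4.2]{W01} in the following form. Let
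$1<p,q<\infty$, and let $-G$ generate a bounded analytic semigroup in
$X=L_q(\Omega)$. Suppose that
$\{\lambda(G-\lambda)^{-1}\mid\lambda\in i\R\setminus\{0\}\}$ is
$\mathcal R$-bounded. Then for every $F\in L_p(\R_+;X)$, the function
$v(t)=\int_0^te^{-(t-s)G}F(s)\,ds$ solves $\partial_tv+Gv=F$, and $\partial_tv$ and
$Gv$ belong to $L_p(\R_+;X)$.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Take $K$ from Theorem~\ref{thm:main} and put $G=P_D+K$. If $\re\lambda\le0$, then
$\lambda-K\in V_{\delta,K}$ and $|\lambda|\le|\lambda-K|$. Hence $G$ is invertible
and $\{\lambda(G-\lambda)^{-1}\mid\re\lambda\le0\}$ is $\mathcal R$-bounded. As $G$
is densely defined, $-G$ generates a bounded analytic semigroup. Moreover,
$\|Gv\|_q$ is equivalent to $\|v\|_{D_q}$.

Apply Weis' theorem to $F=e^{-Kt}f$, extended by zero for $t>T$. Then $u=e^{Kt}v$
solves \eqref{eq:heat} and has the stated regularity. Every solution in this class is
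given by the variation of constants formula, which proves uniqueness.
\end{proof}

\end{document}
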